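\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title{The Exact Flip Threshold for Tournament Anti-Sidorenko Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An oriented graph is \emph{tournament anti-Sidorenko (TAS)} if its homomorphism density in a tournament never exceeds its limiting density in a random tournament. Let $f(k)$ be the least number of direction flips (internal sources and sinks) in a $k$-edge oriented path that is not TAS. Chen and Lin proved that a path with $r$ flips is TAS once $k\ge1665r+1454$, and asked whether $f(k)/k$ converges and what its lower limit is. We determine $f(k)$ exactly for every $k\ge16$: it equals $\lceil(k-1+\beta)/\alpha\rceil$, where $\alpha=2\pi^2/(\pi^2-4)=3.3629\ldots$ and $\beta=2.8685\ldots$ is explicit. The formula fails for $k=15$. In particular, $f(k)/k\to1/2-2/\pi^2$.
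\end{abstract}

\section{Introduction}

A \emph{homomorphism} from an oriented graph $H$ to a tournament $T$ is a map $V(H)\to V(T)$ that sends directed edges to directed edges. The \emph{homomorphism density} $t(H,T)$ is the probability that a uniformly random map is a homomorphism. In a large random tournament it is close to $2^{-|E(H)|}$. By analogy with Sidorenko's problem for graphs, Fox, Himwich, Mani and Zhou~\cite{FHMZ} studied the oriented graphs for which this value is extremal.

\begin{definition}
An oriented graph $H$ is \emph{tournament anti-Sidorenko (TAS)} if $t(H,T)\le2^{-|E(H)|}$ holds for all tournaments $T$.
\end{definition}

For $\vec x\in\{-1,1\}^k$, let $P_k(\vec x)$ be the path $v_0v_1\cdots v_k$ whose $i$-th edge points to $v_i$ if $x_i=1$ and to $v_{i-1}$ otherwise. Its internal sources and sinks are called \emph{direction flips}. They cut the path into consistently directed \emph{blocks}.

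Paths without flips are TAS by a theorem of Sah, Sawhney and Zhao~\cite{SSZ}. He, Mani, Nie, Tung and Wei~\cite{HMNTW} classified the paths with at most five edges. They also showed that the TAS inequality holds in all sufficiently quasirandom tournaments when fewer than half of the internal vertices are flips. Chen, Clemen and Noel~\cite{CCN} proved the TAS property for paths with one flip and at least three edges, and for paths whose end blocks have length at least two and whose other blocks have length divisible by four.

For $k\ge2$, let $f(k)$ be the least number of flips in a $k$-edge oriented path that is not TAS. Chen and Lin~\cite{CL} proved that $k\ge1665r+1454$ forces a path with $r$ flips to be TAS, wherever the flips lie. Thus $\liminf f(k)/k\ge1/1665$, which to our knowledge is the best earlier bound. They asked whether $f(k)/k$ converges, and for the value of its lower limit~\cite[Section~6]{CL}.

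We find $f(k)$ itself. Throughout the paper,
\[
a=\frac4{\pi^2}=0.405284\ldots,\qquad
\alpha=\frac2{1-a}=3.362953\ldots,\qquad
\beta=\frac{2a}{(1-a)^2}+\frac{2a}{1+a}=2.868576\ldots.
\]

\begin{theorem}\label{thm:main}
For every $k\ge16$,
\[
f(k)=\left\lceil\frac{k-1+\beta}{\alpha}\right\rceil .
\]
With $r$ equal to this number, the path with $r$ flips and block lengths $1,2,2,\dots,2,k-2r+1$ is not TAS. The formula is false for $k=15$.
\end{theorem}

At the cost of at most one flip, the lower bound holds for all lengths and has a much shorter proof.

\begin{theorem}\label{thm:all}
Every oriented path with $r$ direction flips and $k\ge\alpha r+1$ edges is TAS.
\end{theorem}

Theorem~\ref{thm:main} answers both questions of Chen and Lin.

\begin{corollary}
We have $\displaystyle\lim_{k\to\infty}\frac{f(k)}k=\frac12-\frac2{\pi^2}=0.297357\ldots$.
\end{corollary}

The limit is smaller than the local threshold $1/2$ of~\cite{HMNTW}. The tournaments responsible for it are far from quasirandom: they are small perturbations of the carousel tournament.

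\section{Preliminaries}\label{sec:prelim}

We fix a path $P=P_k(\vec x)$ with $r$ flips and put
\[
n=k-1,\qquad y_j=-x_jx_{j+1}\quad(1\le j\le n),\qquad G(r)=\alpha r-\beta .
\]
We call the index $j$ a flip if $v_j$ is one, that is, if $y_j=1$. A \emph{run} is a maximal set of flips of the form $\{i,i+2,\dots,i+2\ell-2\}$, and $\ell$ is its length. Reading $P$ from its other end reverses the sequence $(y_j)$ and does not affect any density.

\subsection{Tournamentons and the spectral measure}

A \emph{tournamenton} is a measurable $W\colon[0,1]^2\to[0,1]$ with $W(x,x')+W(x',x)=1$, and
\[
t(H,W)=\int\prod_{(v,w)\in E(H)}W(x_v,x_w)\prod_{v\in V(H)}dx_v .
\]
An oriented graph $H$ is TAS if and only if $t(H,W)\le2^{-|E(H)|}$ for all tournamentons $W$; see~\cite[Proposition~2.1]{CL}. We therefore fix $W$ and compare
\[
Z=2^kt(P,W)
\]
with $1$. Let $C$ be the skew-adjoint operator on $L^2[0,1]$ with kernel $2W-1$, and let $A=-C^2$. We use two bounds of Grzesik, Il'kovi\v c, Kielak and Kr\'al'. The first is derived there from~\cite{GKLV}.

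\begin{theorem}[{\cite[Proposition~2.3 and Lemma~3.2]{GIKK}}]\label{thm:radius}
The spectrum of $A$ lies in $[0,a]$, and $\|C\one\|_2^2\le1/3$.
\end{theorem}

By the spectral theorem there is a probability measure $\mu$ on $[0,a]$ with $\langle\one,g(A)\one\rangle=\int g\,d\mu$ for all polynomials $g$. We write $\E$ and $\Var$ for expectation and variance when $\lambda$ has law $\mu$. As in~\cite{CL}, the main parameter is
\[
\delta=d_1(W)=\|C\one\|_2^2=\E\lambda\le\tfrac13 .
\]

\subsection{A two-step recurrence}

The next lemma is a form of the prefix recurrence of~\cite[Section~3]{CL} in which the spectral variable has not been integrated out.

\begin{lemma}\label{lem:rec}
Put $z_{-2}=z_{-1}=z_0=1$ and $Q_1=Q_2=1$. For $1\le j\le n$ define
\begin{equation}\label{eq:rec}
D_j=\E[\lambda Q_j],\qquad z_j=z_{j-1}+y_jD_j,\qquad Q_{j+2}(\lambda)=z_{j-1}+y_j\lambda Q_j(\lambda).
\end{equation}
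Then $\E Q_j=z_{j-2}$ for all $j$, and $Z=z_n$. In particular, $Z=1$ if $\delta=0$.
\end{lemma}

\begin{proof}
The first assertion follows from~\eqref{eq:rec}. Let $J$ be the orthogonal projection onto $\one$, and set $\phi_0=\one$ and $\phi_i=(J-x_iC)\phi_{i-1}$. Integrating out $v_0,v_1,\dots$ in turn gives $Z=\langle\phi_k,\one\rangle$. We claim that
\[
\phi_i=Q_{i+1}(A)\one-x_iCQ_i(A)\one\qquad(1\le i\le k).
\]
This is clear for $i=1$. If it holds for $i$, then $\langle\phi_i,\one\rangle=\E Q_{i+1}=z_{i-1}$, because $CQ_i(A)$ is skew-adjoint. Since $x_ix_{i+1}C^2=y_iA$, we get
$\phi_{i+1}=\bigl(z_{i-1}+y_iAQ_i(A)\bigr)\one-x_{i+1}CQ_{i+1}(A)\one$,
as required. Hence $Z=z_{k-1}$.
\end{proof}

\subsection{The linear term}

Replacing every $z_j$ by $1$ in the recurrence for $Q_j$ gives the polynomials
\[
T_1=T_2=1,\qquad T_{j+2}=1+y_j\lambda T_j .
\]
Since $a<1/2$, induction gives $0<T_j\le1/(1-a)$ on $[0,a]$. Summing the identity $(1+\lambda)y_jT_j=y_jT_j+T_{j+2}-1$ shows that
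\begin{equation}\label{eq:Phi}
\Phi(\lambda):=(1+\lambda)\sum_{j=1}^ny_jT_j=2\sum_{j\text{ flip}}T_j+T_{n+1}+T_{n+2}-n-2 .
\end{equation}
We will see that $\E[\lambda\Phi/(1+\lambda)]$ is the first-order approximation to $\log Z$.

\begin{lemma}\label{lem:linear}
Let $5\le r\le\lfloor n/2\rfloor$, and suppose that the flips form a single run. Among the indices in $\{1,\dots,n\}$ with the parity of the run, let $p$ precede it and $q$ follow it.
\begin{enumerate}
\item[(i)] $\Phi$ is increasing on $[0,a]$.
\item[(ii)] If $p=0$, then $|\Phi(a)-(G(r)-n)|\le2.6a^r+a^{\lfloor n/2\rfloor-r}$.
\item[(iii)] If $p,q\ge1$, then $\Phi(a)\le G(r)-n-0.6$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ be the first flip. From $T_{j+2}'=y_j(T_j+\lambda T_j')$ we get $|T_j'|\le(1-a)^{-2}<3$ for all $j$. If none of $j-2,j-4,\dots$ is a flip, induction gives $1-a\le T_j\le1$ and $-1\le T_j'\le0$. This applies to $j=m$ and to one of $n+1,n+2$. It follows that $T_{m+2}'\ge1-2a>0$, and then that $T_j'\ge1$ at all later flips. So $\Phi'>2(r-3)-1-3\ge0$, which is (i).

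Now take $\lambda=a$, and let $n'\ge r$ be the number of indices of the other parity. For $0\le i\le r$ we have $T_{m+2i}=\frac{1-a^{i+1}}{1-a}-a^i(1-T_m)$. At a non-flip $j$ we have $T_{j+2}-\frac1{1+a}=-a(T_j-\frac1{1+a})$. Substitution in~\eqref{eq:Phi} gives
\begin{equation}\label{eq:exact}
\begin{aligned}
\Phi(a)=G(r)-n&+\frac{2a^{r+1}}{(1-a)^2}+\frac{a(-a)^{n'}}{1+a}\\
&+(-a)^q\Bigl(T_{m+2r}-\frac1{1+a}\Bigr)-\alpha(1-a^r)(1-T_m).
\end{aligned}
\end{equation}
The two fractions in the first line have total absolute value at most $2.6a^r$, and $0<T_{m+2r}-\frac1{1+a}<1$. If $p=0$, then $T_m=1$ and $q\ge\lfloor n/2\rfloor-r$, which gives (ii). If $p,q\ge1$, then $1-T_m\ge a(1-a)$ and $(-a)^q\le a^2$. Now (iii) follows from $2.6a^5+a^2-2a(1-a^5)<-0.6$.
\end{proof}

For $n\ge15$, the error in (ii) never changes the sign near the threshold. This is an arithmetic fact about $\pi$, proved in Appendix~\ref{app:arith}.

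\begin{lemma}\label{lem:arith}
Let $n\ge15$ and $r$ be integers with $|G(r)-n|<\alpha$. Then $5\le r<\lfloor n/2\rfloor$ and
\[
|G(r)-n|>2.6a^r+a^{\lfloor n/2\rfloor-r}.
\]
\end{lemma}

Following Chen and Lin, we split the proof according to the size of $\delta$. Section~\ref{sec:small} treats $\delta\le0.133$. Section~\ref{sec:large} proves a product bound for $Z$ that is valid for all $\delta$ and suffices for $\delta\ge0.133$. Section~\ref{sec:proof} gives the matching construction and proves both theorems. Theorem~\ref{thm:all} needs only Lemma~\ref{lem:rec} and Proposition~\ref{prop:energy}.

\section{The Small-$d_1$ Regime}\label{sec:small}

The pairs $(n,r)$ that Theorem~\ref{thm:all} does not cover will satisfy
\begin{equation}\label{eq:range}
r\ge5,\qquad n\ge3r,\qquad \alpha r-\beta\le n<\alpha r .
\end{equation}
We assume~\eqref{eq:range} throughout this section. It implies $\lfloor n/2\rfloor\ge r+2$. Our goal is the following lemma.

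\begin{lemma}\label{lem:small}
If \eqref{eq:range} holds and $0<\delta\le0.133$, then $Z\le1$.
\end{lemma}

From now until the end of the section, $0<\delta\le0.133$. We first show that the polynomials $Q_j$ are nonnegative. We then compare $P$ with the consistently directed path. This leaves only the case of a single run with $\delta\le1/16$, where we expand $\log Z$ around its linear term.

\subsection{Positivity}

As in~\cite[Section~3]{CL}, we control the ratios $R_j=z_j/z_{j-1}$ by induction. Note that $R_{-1}=R_0=1$.

\begin{lemma}\label{lem:pos}
For $1\le j\le n$ we have $0\le aQ_j\le z_{j-1}$ on $[0,a]$, $D_j\le\frac3{16}z_{j-2}$, and $\frac34\le R_j\le\frac54$.
\end{lemma}

\begin{proof}
We use induction on $j$. The third assertion follows from the other two, since $|R_j-1|=D_j/z_{j-1}\le\frac3{16}/R_{j-1}\le\frac14$. The first two are clear for $j\le2$, so let $j\ge3$.

If $y_{j-2}=-1$, then $0\le Q_j\le z_{j-3}$. Hence $D_j\le\delta z_{j-3}\le\frac43\delta z_{j-2}\le\frac3{16}z_{j-2}$ and $z_{j-1}\ge\frac9{16}z_{j-3}\ge aQ_j$.

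If $y_{j-2}=1$, then $0\le Q_j\le2z_{j-3}$, and
\[
D_j\le\delta z_{j-3}+aD_{j-2}=az_{j-2}-(a-\delta)z_{j-3}\le\frac{a+4\delta}5z_{j-2}\le\frac3{16}z_{j-2}.
\]
Also $z_{j-1}\ge z_{j-2}-D_{j-1}\ge\frac{13}{16}z_{j-3}\ge2az_{j-3}\ge aQ_j$.
\end{proof}

\subsection{Comparison with the consistently directed path}

Choose $s\in(0,0.19)$ such that
\begin{equation}\label{eq:s}
\E b=\frac su,\qquad\text{where}\quad u=1+s,\quad b(\lambda)=\frac{u^2\lambda}{1+u^2\lambda}.
\end{equation}
Such an $s$ exists by continuity. Indeed, $\E b>0$ at $s=0$. At $s=0.19$ we have $u^2\delta<s$, so Jensen's inequality gives $\E b<s/u$. Equation~\eqref{eq:s} is the equation found in~\cite[Section~4.1]{CL} for the spectral radius of $2W$, with $1/u$ as the unknown.

\begin{proposition}\label{prop:compare}
Let $\Omega\ge1$, $M=1+2s\Omega$ and $0\le\kappa\le1/2$ satisfy
\begin{equation}\label{eq:conditions}
\sigma:=\Omega-M\ge0,\qquad(\Omega-1)M\ge au^2\Omega,\qquad\kappa M\le s+au^2-2s\Omega .
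\end{equation}
Put $\Theta=\frac Ms\bigl((r+1)\log M-(n+2)\log u\bigr)$. Then $Z\le1$ if $\Theta\le\sigma(4+2\kappa)$. If there are at least two runs, then $\Theta\le\sigma(5+3\kappa+2\kappa^2)$ suffices.
\end{proposition}

\begin{proof}
Define $\omega_j=u^j\E[bQ_j]/s$ and $g_j=u^{j+2}z_j-s(\omega_{j+1}+\omega_{j+2})$. Then $\omega_1=1$, $\omega_2=u$ and $g_0=1$. We also put $g_{-1}=1$. By~\eqref{eq:rec} and~\eqref{eq:s},
\[
s\omega_{j+2}=su^{j+1}z_{j-1}+y_ju^{j+2}\E[b\lambda Q_j].
\]
Using $u^2\lambda(1-b)=b$ and $Q_j\ge0$, we deduce for $1\le j\le n$ that
\begin{align*}
g_j&=g_{j-1}+(1+y_j)s\omega_j,\\
\omega_{j+2}&\le g_{j-1}+s(\omega_j+\omega_{j+1})+\tfrac12(1+y_j)au^2\omega_j .
\end{align*}
In particular, $(g_j)$ is nondecreasing and changes only at flips.

Let $\sigma_1=\sigma_2=\sigma$. Let $\sigma_{j+2}=\kappa\sigma_j$ if $j$ is a flip, and $\sigma_{j+2}=\sigma$ otherwise. We claim that
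\begin{equation}\label{eq:omega}
\omega_j\le(\Omega-\sigma_j)g_{j-2}\qquad(1\le j\le n+2).
\end{equation}
For $j\le2$ this holds because $u\le M$. Assume it for $j$ and $j+1$, and write $\omega_j=xg_{j-1}$, so that $0\le x\le\Omega-\sigma_j$. If $j$ is not a flip, then $\omega_{j+2}\le Mg_j=(\Omega-\sigma)g_j$. If $j$ is a flip, then $g_j=(1+2sx)g_{j-1}\le Mg_{j-1}$, and
\begin{align*}
\Omega g_j-\omega_{j+2}&\ge\bigl[\Omega(1+2sx)-1-s\Omega-(s+au^2)x\bigr]g_{j-1}\\
&=\bigl[(\Omega-1)M-au^2\Omega+(s+au^2-2s\Omega)(\Omega-x)\bigr]g_{j-1}\ge\kappa\sigma_jg_j .
\end{align*}
This proves~\eqref{eq:omega}. With $S=2\sum_{j\text{ flip}}\sigma_j+\sigma_{n+1}+\sigma_{n+2}$, it follows that
\[
u^{n+2}Z\le\bigl(M-s\sigma_{n+1}-s\sigma_{n+2}\bigr)\prod_{j\text{ flip}}(M-2s\sigma_j)\le M^{r+1}e^{-sS/M}.
\]
Thus $Z\le1$ whenever $\Theta\le S$.

It remains to bound $S$. A run of length $\ell$ contributes $2\sigma(1+\kappa+\dots+\kappa^{\ell-1})$. No run fills a whole parity class. So, after reversing the path if necessary, some longest run contains neither $n-1$ nor $n$.

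If there is one run, then $\sigma_{n+1}=\sigma_{n+2}=\sigma$ and $S\ge\sigma(4+2\kappa)$. If there are two, the chosen run has length at least three, and one of $\sigma_{n+1},\sigma_{n+2}$ equals $\sigma$. The other of these two terms and the second run together contribute at least $\sigma(2+\kappa)$, so $S\ge\sigma(5+3\kappa+2\kappa^2)$. If there are at least three runs, then there is a fourth run or a run of length at least two. Hence $S\ge\sigma(6+2\kappa)\ge\sigma(5+3\kappa+2\kappa^2)$.
\end{proof}

\begin{corollary}\label{cor:compare}
If $s\ge1/20$, or if there are at least two runs, then $Z\le1$.
\end{corollary}

\begin{proof}
\emph{Case 1: $1/20\le s\le0.19$.} Take $\Omega=13/8$, so that $M=1+3.25s$ and $\sigma=0.625-3.25s>0$. The inequalities $(\Omega-1)M\ge au^2\Omega$ and $M\ge0.95u^3$ hold at both ends of the interval, hence throughout it by convexity. Also $s+au^2-2s\Omega\ge a-1.44s$. So~\eqref{eq:conditions} holds with $\kappa=0$, and with $\kappa=1/5$ if $s\le1/12$.

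Put $\chi=s(\frac14-3s)/u^3$. Then $M/u^3\le1+\chi\le1.01$, and
\[
\Theta\le M+\frac Ms\bigl((r+1)\chi-(n-3r)\log u\bigr).
\]
If $s\ge1/12$, then $\chi\le0$, and $r\ge5$ gives
\[
\Theta\le M+5.7(\tfrac14-3s)=2.425-13.85s\le4\sigma .
\]
If $s\le1/12$, then $0\le10\chi\le\log u$. Moreover $10(n-3r)\ge r-7$ by~\eqref{eq:range}: this is trivial for $r\le7$, follows from $n\ge25$ for $r=8$, and follows from $n-3r\ge0.362r-2.87$ for $r\ge9$. Hence
\[
\Theta\le M+\frac{8M\chi}s\le M+8.1(\tfrac14-3s)=3.025-21.05s\le2.75-14.3s=4.4\sigma .
\]

\emph{Case 2: $s<1/20$ and there are at least two runs.} Take $\Omega=\frac1{1-a}-s$ and $\kappa=0.405-3s$. Then $M=1+\alpha s-2s^2$ lies between $1+3.26s$ and $1+3.37s$. The conditions~\eqref{eq:conditions} follow from
\begin{gather*}
\sigma\ge0.68-4.37s,\qquad(1-1/\Omega)M\ge a(1-0.91s)(1+3.26s)\ge au^2,\\
\kappa M\le0.405-1.63s\le a-1.56s\le s+au^2-2s\Omega .
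\end{gather*}
On $[0,1/20]$,
\[
\frac{d}{ds}(\alpha\log u-\log M)=\frac{(\alpha^2-\alpha+4)s-(2\alpha-4)s^2}{uM}\ge9.6s,
\]
so $\log M\le\alpha\log u-4.8s^2$. By~\eqref{eq:range}, $\alpha r-n\le\min\{0.363r,2.87\}$. Therefore
\[
\Theta\le M\bigl(\min\{0.363r,2.87\}+1.363-4.8(r+1)s\bigr)\le(1+3.37s)(4.27-43s).
\]
For the last step, use the first term of the minimum when $r\le8$ and the second when $r\ge8$; in each range the resulting bound is largest at $r=8$. On the other hand,
\[
\sigma(5+3\kappa+2\kappa^2)\ge(0.68-4.37s)(6.5-14s).
\]
This exceeds the bound on $\Theta$ by at least $0.15-9.4s+206s^2$, which is positive for all $s$.
\end{proof}

\subsection{Paths with a single run}

\begin{proposition}\label{prop:single}
If the flips form a single run and $\delta\le1/16$, then $Z\le1$.
\end{proposition}

\begin{proof}
Let the flips be $m,m+2,\dots,m'$, and let $p,q$ be as in Lemma~\ref{lem:linear}. Since $p+q\ge2$, we may assume by reversal that $q\ge1$, that is, $m'+2\le n$.

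\emph{Step 1: an identity for $\log Z$.} Put $X_j=Q_j/z_{j-1}\ge0$, $N_j=R_{j-2}R_{j-1}$ and $\eta_j=\E[\lambda X_j]$, with $X_{-1}=X_0=0$. Then
\[
R_j=1+y_j\eta_j,\qquad N_jX_j=Q_j/z_{j-3}=1+y_{j-2}\lambda X_{j-2}.
\]
Define $\theta_{n-1}=\theta_n=1$ and $\theta_j=1+y_{j+2}\lambda\theta_{j+2}$ for $j\le n-2$. As for $T_j$, we have $0<\theta_j\le\frac1{1-a}<1.69$ on $[0,a]$. Moreover $\theta_j\le1$ unless $j+2$ is a flip. Shifting the index by two gives $\sum y_j\theta_j(N_jX_j-1)=\sum y_j(\theta_j-1)X_j$, that is,
\[
\sum_{j=1}^ny_jX_j=\sum_{j=1}^ny_j\theta_j+\sum_{j=1}^ny_j(1-N_j)\theta_jX_j .
\]
The same computation with $T_j$ and $1$ in place of $X_j$ and $N_j$ gives $\sum y_j\theta_j=\sum y_jT_j$. Let $\psi(v)=v-\log(1+v)\ge0$, and put
\[
L=\E\frac{\lambda\Phi(\lambda)}{1+\lambda},\qquad e_j=y_j(1-N_j)\E[\lambda\theta_jX_j],\qquad\psi_j=\psi(y_j\eta_j).
\]
Since $Z=\prod R_j$, we obtain
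\begin{equation}\label{eq:log}
\log Z=L+\sum_{j=1}^n(e_j-\psi_j).
\end{equation}

\emph{Step 2: bounds for $j\le m'+1$.} Call such an index \emph{plain} if it is a non-flip or equals $m$. For plain $j$, the index $j-2$ is a plain non-flip or is at most $0$, so $X_j\le1/N_j$. As $(1-1.17/16)^{-2}<1.17$, induction gives $R_j\ge1-1.17\delta$ and $1/N_j\le1.17$ for all $j\le m'+1$. Hence
\begin{equation}\label{eq:plain}
X_j\le1.17\quad\text{and}\quad N_jX_j\ge1-1.17a\ge0.525\qquad\text{for plain }j.
\end{equation}
At the other indices $N_jX_j\ge1$, and $X_j\le2.3$ by induction, because $1.17(1+2.3a)<2.3$. No two flips are adjacent, so $N_j\le1+2.3\delta<1.15$. Consequently
\begin{equation}\label{eq:eta}
0.45\delta\le\eta_j\le2.3\delta\qquad(1\le j\le m'+1).
\end{equation}

\emph{Step 3: the non-flips.} If none of $j-2,j-1,j$ is a flip, then $N_j\le1$ and $e_j\le0$. The remaining non-flips are $m'+2$ and the indices $i+1$ with $i$ a flip. For these $\theta_j\le1$, so $e_j\le\eta_j\max\{N_j-1,0\}$. We use the identity
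\[
\psi(v)+\psi(w)=-vw+\psi(v+w+vw).
\]
For a flip $i$ we have $N_{i+1}-1\le\eta_i-\eta_{i-1}$, so the identity gives
\[
e_{i+1}-\psi_i-\psi_{i+1}\le-\eta_{i+1}\min\{\eta_{i-1},\eta_i\}-\psi(N_{i+2}-1).
\]
It also gives $e_{m'+2}\le\psi(N_{m'+2}-1)+\psi_{m'+2}$.

\emph{Step 4: the flips $i\ge m+4$.} By~\eqref{eq:rec},
\[
z_{i-1}-z_{i-3}=D_{i-2}-D_{i-1}=\E[(\lambda^2-\delta\lambda)Q_{i-4}]+\E[\lambda^2Q_{i-3}].
\]
The first term is at least $-\frac14\delta^2\E Q_{i-4}=-\frac14\delta^2z_{i-6}$. The second is at least $0.525\delta^2z_{i-6}$, by~\eqref{eq:plain} and $\E\lambda^2\ge\delta^2$. Thus $N_i\ge1$ and $e_i\le0$. Together with Step~3, this turns~\eqref{eq:log} into
\begin{equation}\label{eq:final}
\log Z\le L+e_m+e_{m+2}-\sum_{i\text{ flip}}\eta_{i+1}\min\{\eta_{i-1},\eta_i\}-\sum_{j<m}\psi_j .
\end{equation}
By~\eqref{eq:eta}, each flip $i\ge2$ contributes at least $0.2\delta^2$ to the first sum.

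\emph{Step 5: the first two flips.} Suppose that $m\le2$, so $p=0$. Since $-\beta<G(r)-n\le0$, Lemmas~\ref{lem:linear}(ii) and~\ref{lem:arith} give $\Phi(a)<0$. Hence $L\le0$ by Lemma~\ref{lem:linear}(i).

If $m=1$, then $N_1=N_3=1$, so $e_1=e_3=0$ and we are done. If $m=2$, then $z_1=1-\delta$, $z_2=1$ and $\eta_3=\E[\lambda(1-\lambda)]\in[(1-a)\delta,\delta]$. Thus $N_4\ge1$ and $e_4\le0$, while
\[
e_2\le\frac{\delta^2}{(1-a)(1-\delta)}<1.8\delta^2 .
\]
The terms subtracted in~\eqref{eq:final} include $\psi_1\ge\delta^2/2$, at least $(1-a)\delta^2$ for $i=2$, and at least $0.8\delta^2$ for the other flips. Their sum exceeds $1.8\delta^2$.

Finally, let $m\ge3$. Lemma~\ref{lem:linear}(i) and (iii) give $L\le-0.6\delta/(1+a)<-0.42\delta$. We have $1-2.34\delta\le N_m\le1$, so $\eta_m\ge0.525\delta$ by~\eqref{eq:plain}. Hence $N_{m+2}\ge(1+0.525\delta)(1-1.17\delta)\ge1-0.69\delta$. Therefore
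\[
e_m+e_{m+2}\le1.69\,(2.34\cdot1.17+0.69\cdot2.3)\,\delta^2<7.4\delta^2,
\]
and~\eqref{eq:final} gives $\log Z\le-0.42\delta+6.4\delta^2<0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
By Corollary~\ref{cor:compare}, we may assume that $s<1/20$ and that there is a single run. From~\eqref{eq:s} we get $s/u\ge u^2\delta/(1+au^2)$, that is, $\delta\le s/u^3+as/u$. This bound increases on $[0,1/20]$ and equals $0.06249\ldots<1/16$ at $s=1/20$. So Proposition~\ref{prop:single} applies.
\end{proof}

\section{The Large-$d_1$ Regime}\label{sec:large}

This section proves the following lemma.

\begin{lemma}\label{lem:large}
If $n\ge3r$ and $\delta\ge0.133$, then $Z\le1$.
\end{lemma}

We construct a quadratic energy that shrinks by a fixed factor at each non-flip and grows by at most a fixed factor at each flip. No positivity is needed. The letter $u$ is now a free parameter, unrelated to~\eqref{eq:s}.

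\begin{proposition}\label{prop:energy}
Let $\delta>0$, $1\le u\le3/2$, $\gamma\ge1$ and $h=\delta+(a-\delta)u$. If
\begin{equation}\label{eq:rates}
(u-1)\Bigl(\frac1u+h\Bigr)\le\delta\le(\gamma-1)\Bigl(1-\frac h\gamma\Bigr),
\end{equation}
then $Z\le\gamma^ru^{-(n-r)}$.
\end{proposition}

\begin{proof}
Note that $0<h\le au$, $\delta+h<1$ and $au^2<1$. Define
\[
H_j=z_j^2+(z_j-z_{j-1})^2+u\Var Q_{j+2}+u^{-1}\Var Q_{j+1}.
\]
Then $H_0=1$ and $Z^2\le H_n$. Let $\gamma_j=\gamma$ if $j$ is a flip and $\gamma_j=1/u$ otherwise. It suffices to show that $H_j\le\gamma_j^2H_{j-1}$.

Write $y=y_j$, $z=z_{j-1}$, $Q=Q_j$, $\bar Q=\E Q=z_{j-2}$ and $D=D_j$. The terms with $\Var Q_{j+1}$ compare correctly because $u^{-1}\le\gamma_j^2u$. So we must prove
\begin{equation}\label{eq:step}
(z+yD)^2+D^2+u\Var(\lambda Q)\le\gamma_j^2\bigl(z^2+(z-\bar Q)^2+u^{-1}\Var Q\bigr).
\end{equation}

Put $w=(D-\delta\bar Q)/\sqrt{\delta(a-\delta)}$. The numerator is the covariance of $\lambda$ and $Q$, and $\Var\lambda\le\delta(a-\delta)$, so $w^2\le\Var Q$. By $\lambda^2\le a\lambda$ and the Cauchy--Schwarz inequality,
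\[
\E[\lambda^2Q^2]\le a^2\E Q^2-a\E[(a-\lambda)Q^2]\le a^2\E Q^2-\frac{a(a\bar Q-D)^2}{a-\delta}.
\]
After subtracting $D^2$, this rearranges to
\[
\Var(\lambda Q)\le\frac{a-\delta}\delta D^2+a^2(\Var Q-w^2).
\]
As $ua^2\le u^{-3}\le\gamma_j^2/u$, inequality~\eqref{eq:step} will follow from
\begin{equation}\label{eq:step2}
(z+yD)^2+\frac h\delta D^2\le\gamma_j^2\bigl(z^2+(z-\bar Q)^2+w^2/u\bigr).
\end{equation}

Let $\zeta=(D-\delta z)/\sqrt{\delta h}$. Since $D-\delta z=\sqrt{\delta(a-\delta)}\,w-\delta(z-\bar Q)$, the Cauchy--Schwarz inequality gives $\zeta^2\le w^2/u+(z-\bar Q)^2$. The left side of~\eqref{eq:step2} equals $\|B_y(z,\zeta)^{\mathsf T}\|^2$, where
\[
B_y=\begin{pmatrix}1+y\delta&y\sqrt{\delta h}\\ y\sqrt{\delta h}&yh\end{pmatrix}.
\]
This symmetric matrix has positive trace, so its norm is the larger root of its characteristic polynomial $(x-1)(x-yh)-y\delta x$. By~\eqref{eq:rates}, the polynomial is nonnegative at $x=\gamma_j$. It is negative at $x=h<\gamma_j$ if $y=1$, and at $x=0$ if $y=-1$. Hence $\|B_y\|\le\gamma_j$, which proves~\eqref{eq:step2}.
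\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Write $u=1+x$, so that $h=au-\delta x$ and
\[
(u-1)\Bigl(\frac1u+h\Bigr)-\delta=\frac xu+axu-\delta(1+x^2).
\]
For $0.133\le\delta\le1/3$, this is negative at $x=0.098$ and positive at $x=1/2$. Fix a zero $x$ between these values and take $\gamma=u^2$. The second inequality in~\eqref{eq:rates} then reads $1/u+h\le(u+1)(1-h/u^2)$, or equivalently
\[
\frac hu\le1-\frac2{u^2+u+1}.
\]
Eliminating $\delta$ gives $h/u=(a-x^2/u^2)/(1+x^2)$. Since $x\ge0.098$, the left side is less than $0.394$ and the right side is greater than $0.394$. Proposition~\ref{prop:energy} now gives $Z\le u^{3r-n}\le1$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:all}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We may assume $\delta>0$. Take $u=1+\frac\delta{1+a}$ and $\gamma=1+\frac\delta{1-a}$ in Proposition~\ref{prop:energy}. Both parts of~\eqref{eq:rates} hold, because $1/u+h\le1/u+au\le1+a$ and $h\le au\le a\gamma$. As $\alpha-1=\frac{1+a}{1-a}$, Bernoulli's inequality gives $\gamma\le u^{\alpha-1}$. Hence $Z\le u^{\alpha r-n}\le1$.
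\end{proof}

For the upper bound on $f(k)$, we need tournamentons whose measure $\mu$ has a small atom at $a$ and the rest of its mass at $0$. We obtain them by changing signs in the kernel $\sgn(x'-x)$, which is noted in~\cite{GIKK} to attain the spectral bound in Theorem~\ref{thm:radius}.

\begin{lemma}\label{lem:construction}
If $\Phi(a)>0$, then $P$ is not TAS.
\end{lemma}

\begin{proof}
We use $[0,1]^2$ as the vertex space; as a probability space it is isomorphic to $[0,1]$. For $0<\varepsilon<1$, let $\xi(x,v)=1$ if $2v\le1+\varepsilon\sin\pi x$, and $\xi(x,v)=-1$ otherwise. Define $W=(1+C)/2$ by
\[
C\bigl((x,v),(x',v')\bigr)=\xi(x,v)\,\xi(x',v')\sgn(x'-x).
\]
For $\varepsilon=0$ this would be the carousel tournamenton.

Let $K$ be the operator on $L^2[0,1]$ with kernel $\sgn(x'-x)$. It maps $\sin\pi x$ to $\frac2\pi\cos\pi x$, and $\cos\pi x$ to $-\frac2\pi\sin\pi x$. Since $\int\xi\,dv=\varepsilon\sin\pi x$, we have $C\one=\frac{2\varepsilon}\pi\xi\cos\pi x$, so $\delta=a\varepsilon^2/2$. Since $\xi^2=1$, we have $C(\xi g)=\xi Kg$ for every function $g$ of $x$ alone. Hence $AC\one=aC\one$, and
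\[
\E[\lambda g(\lambda)]=\langle C\one,g(A)C\one\rangle=\delta g(a)
\]
for every polynomial $g$. Thus $z_j=z_{j-1}+y_j\delta Q_j(a)$. As $\varepsilon\to0$, induction gives $z_j=1+O(\delta)$ and $Q_j(a)=T_j(a)+O(\delta)$. Therefore
\[
Z=1+\frac{\Phi(a)}{1+a}\,\delta+O(\delta^2),
\]
which exceeds $1$ for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=k-1\ge15$ and $r_0=\lceil(n+\beta)/\alpha\rceil$, so that $0\le G(r_0)-n<\alpha$. By Lemma~\ref{lem:arith}, $5\le r_0<\lfloor n/2\rfloor$. The path in the statement has the flips $1,3,\dots,2r_0-1$. Lemmas~\ref{lem:linear}(ii) and~\ref{lem:arith} give $\Phi(a)>0$ for this path, so it is not TAS by Lemma~\ref{lem:construction}.

Now let $P$ have $r<r_0$ flips, so that $G(r)<n$. If $n\ge\alpha r$, then Theorem~\ref{thm:all} applies. Otherwise $\alpha r>15$, so $r\ge5$. We also have $n\ge3r$. For $r=5$ this is our assumption on $n$, and for $r\ge6$ it follows from $G(r)>3r-1$. Thus~\eqref{eq:range} holds. Lemmas~\ref{lem:rec}, \ref{lem:small} and~\ref{lem:large} give $Z\le1$ for every tournamenton, so $P$ is TAS. Hence $f(k)=r_0$.

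For $k=15$ the formula gives $6$. However, for the flips $1,3,5,7,9$, equation~\eqref{eq:exact} with $q=2$ and $n'=7$ gives $\Phi(a)>0.12$. So $f(15)\le5$.
\end{proof}

\section{Concluding Remarks}

A few short lengths remain. The classification in~\cite{HMNTW} covers $k\le5$. Theorem~\ref{thm:all} and Lemma~\ref{lem:construction} give $f(6)=2$, $f(8)=3$ and $f(15)=5$. For the first two, take the flips $\{2,4\}$ and $\{2,4,6\}$. The sums $\sum y_jT_j$ are then $-1+3\lambda-\lambda^2$ and $-1+5\lambda-\lambda^2+\lambda^3$, and both are positive at $\lambda=a$. We have not determined $f(k)$ for the other seven lengths, since Section~\ref{sec:small} uses $r\ge5$.

\begin{question}
Does the formula of Theorem~\ref{thm:main} hold for $k=7$ and for $9\le k\le14$?
\end{question}

Beyond the threshold, the positions of the flips matter. Lemma~\ref{lem:construction} gives a necessary condition for every path, and one may ask how long it remains sufficient.

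\begin{question}
Is there a constant $c>1/\alpha$ such that, for large $k$, a $k$-edge path with at most $ck$ flips is TAS if and only if $\Phi(a)\le0$?
\end{question}

\begin{thebibliography}{9}

\bibitem{BD} A. Baker and H. Davenport. The equations $3x^2-2=y^2$ and $8x^2-7=z^2$. \emph{Quart. J. Math. Oxford (2)} 20 (1969), 129--137.

\bibitem{CCN} H. Chen, F. C. Clemen and J. A. Noel. On tournament anti-Sidorenko orientations of trees. arXiv:2605.14138.

\bibitem{CL} H. Chen and Y. Lin. Oriented paths with few direction flips are tournament anti-Sidorenko. arXiv:2609.14655.

\bibitem{FHMZ} J. Fox, Z. Himwich, N. Mani and Y. Zhou. Variations on Sidorenko's conjecture in tournaments. arXiv:2402.08418.

\bibitem{GIKK} A. Grzesik, D. Il'kovi\v c, B. Kielak and D. Kr\'al'. Quasirandom-forcing orientations of cycles. \emph{SIAM J. Discrete Math.} 37 (2023). arXiv:2212.09343.

\bibitem{GKLV} A. Grzesik, D. Kr\'al', L. M. Lov\'asz and J. Volec. Cycles of a given length in tournaments. \emph{J. Combin. Theory Ser. B} 158 (2023), 117--145.

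\bibitem{HMNTW} X. He, N. Mani, J. Nie, N. Tung and F. Wei. New Sidorenko-type inequalities in tournaments. arXiv:2512.11222.

\bibitem{NW} Yu. Nesterenko and M. Waldschmidt. On the approximation of the values of exponential function and logarithm by algebraic numbers. \emph{Mat. Zapiski} 2 (1996), 23--42. arXiv:math/0002047.

\bibitem{SSZ} A. Sah, M. Sawhney and Y. Zhao. Paths of given length in tournaments. \emph{Combin. Theory} 3 (2023). arXiv:2012.00262.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:arith}}\label{app:arith}

We combine an explicit transcendence measure for $\pi$ with the reduction method of Baker and Davenport~\cite{BD}. The \emph{length} of a polynomial is the sum of the absolute values of its coefficients.

\begin{theorem}[Nesterenko and Waldschmidt {\cite[Theorem~2]{NW}}]\label{thm:NW}
If $F\in\mathbb Z[x]$ is nonzero, of degree at most $d$ and of length at most $\ell$, where $\ell\ge3$, then
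\[
|F(\pi)|\ge\exp\bigl(-2\cdot10^6\,d\,(\log\ell+d\log d)(1+\log d)\bigr).
\]
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:arith}]
Since $G(4)<15-\alpha$, we have $r\ge5$. The bound $r<\lfloor n/2\rfloor$ follows from $n\ge15$ if $r\le6$, and from $n>G(r)-\alpha>2r+2$ if $r\ge7$. Put
\[
\Delta=|G(r)-n|,\qquad\varepsilon=2.6a^r+a^{\lfloor n/2\rfloor-r}.
\]
Then $\varepsilon<1/2$, so we may assume that $\Delta<1/2$. This excludes $r=5$, because $G(5)<14$. For $r=6$ and $r=7$ it forces $n=17$ and $n=21$ respectively, and in both cases $\Delta>0.3>\varepsilon$.

Now let $r\ge8$. Then $\lfloor n/2\rfloor-r>0.68r-2.2>3$. Hence
\[
\varepsilon\le2.6a^8+a^4<0.03\qquad\text{and}\qquad\varepsilon\le10e^{-0.61r}.
\]

\emph{The range $8\le r\le51$.} For $r=8,\dots,18$, the fractional parts of $G(r)$, truncated to three places, are
\[
.035,\ .398,\ .760,\ .123,\ .486,\ .849,\ .212,\ .575,\ .938,\ .301,\ .664 .
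\]
So $\Delta>0.03$ for these $r$. Since $0<37-11\alpha<0.0076$, the same list gives $\Delta>0.01>10e^{-0.61r}$ for $19\le r\le51$.

\emph{The range $52\le r\le3\cdot10^9$.} Take the convergent $p_0/q_0$ of $\alpha$ with
\[
p_0=56\,160\,471\,317,\qquad q_0=16\,699\,744\,803 .
\]
Evaluation with $\pi$ to thirty decimal places shows that $|q_0\alpha-p_0|<2.1\cdot10^{-12}$ and that $q_0\beta$ has fractional part $0.892\ldots$. Modulo $1$ we have $q_0(G(r)-n)\equiv r(q_0\alpha-p_0)-q_0\beta$. Thus $q_0\Delta>0.107-0.007$, and $\Delta>5\cdot10^{-12}>10e^{-0.61r}$.

\emph{The range $r>3\cdot10^9$.} We have $(\pi^2-4)^2(\pi^2+4)(G(r)-n)=F(\pi)$, where
\[
F(x)=2rx^2(x^4-16)-8x^2(x^2+4)-8(x^2-4)^2-n(x^2-4)^2(x^2+4).
\]
This polynomial is nonzero, since $F(2)=-256$. Its degree is at most $6$ and its length is at most $34r+240+125n\le500r$. As $(\pi^2-4)^2(\pi^2+4)<500$, Theorem~\ref{thm:NW} gives
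\[
\Delta\ge\frac1{500}\exp\bigl(-3.4\cdot10^7(\log r+17)\bigr)\ge\frac1{500}e^{-r/2}>10e^{-0.61r}.\qedhere
\]
\end{proof}

\end{document}
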